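\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\We}{\mathrm{We}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hm}{{}_0H^{-1}}

\begin{document}
\title{Well-posedness of a viscoelastic fluid with a free boundary by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it We give a short proof of Le Meur's local well-posedness theorem for a layer of Johnson--Segalman fluid with a free surface and surface tension, in the original spaces and for data of any size. We invert the linearized Stokes operator by energy estimates and horizontal differences. We then stop the displacement and the extra stress at a small time $T$. Every nonlinear term becomes small in spaces that do not depend on $T$, and one contraction gives the solution. No earlier result on free boundary flows is used.}
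\end{abstract}

\section{Introduction}

We consider a two-dimensional layer of incompressible viscoelastic fluid. It rests on a rigid bottom, and its upper surface moves under gravity and surface tension. Le Meur \cite{LM} proved that this problem is locally well posed for a velocity and an extra stress in $H^{1+r}$, $0<r<1/2$. The purpose of this article is to prove his theorem more simply.

For a bounded mass of Newtonian fluid with surface tension, local solvability is due to Solonnikov \cite{So}. Coutand and Shkoller \cite{CS} gave a proof by energy methods, for smooth domains and velocities in $H^2$.

For a Newtonian layer, Beale \cite{Be} obtained local solutions without surface tension, using the anisotropic spaces $K^s$ recalled below. Allain \cite{A85,A87} included surface tension in two dimensions. Shibata and Shimizu \cite{SS} treated both geometries in $L^p$--$L^q$ spaces.

For viscoelastic fluids in a fixed domain, we refer to Guillop\'e and Saut \cite{GS}. Di Iorio, Marcati and Spirito \cite{DMS} solved a free boundary problem for an Oldroyd fluid without surface tension, by Picard iteration. The closest work to ours is \cite{LM}. It takes from Allain the linear theory and the Newtonian boundary estimates. It then inverts a nonlinear viscoelastic Stokes operator by an inner iteration, solves a second auxiliary problem, and concludes by an outer contraction. Throughout, the constants have to be followed as the time interval shrinks.

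Three observations shorten the argument.
\begin{enumerate}
\item Once the slope of the surface is taken as an unknown, the equations for velocity, pressure and slope are linear, with coefficients that are primitives in time. The extra stress is one of these coefficients. So no auxiliary viscoelastic problem has to be solved.
\item If the primitives are stopped at time $T$, all the estimates can be made on the fixed interval $(0,1)$. Smallness then comes from two elementary inequalities, \eqref{stop} below.
\item The linear problem splits. Without inertia, it is a symmetric positive problem plus a skew-symmetric coupling. When inertia is estimated, surface tension is of lower order. This gives a proof of the linear theorem with no half-plane solution formula and no partition of unity.
\end{enumerate}

The functional setting is that of Beale, Allain and Le Meur, and the slope unknown is Allain's. That the constitutive law gains regularity in time, within an algebra, is a key idea of \cite{LM}. We also use classical devices: Nirenberg's difference quotients \cite{Ni}, estimates with a parameter in the manner of Agranovich and Vishik \cite{AV}, and a regularizing flattening as in Lannes \cite{La}. Modifying coefficients beyond the time of existence is common in the $L^p$ theory; see for instance \cite{Sh}. The only results used without proof are textbook facts on Sobolev spaces, listed in Subsection \ref{spaces}.

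Section \ref{s2} contains the equations and the statement. We invert the linear operator in Section \ref{s3}, estimate the error terms in Section \ref{s4}, and conclude in Section \ref{s5}. Other constitutive laws are covered in the appendix.

\section{The equations and the plan of the proof}\label{s2}

\subsection{Eulerian equations}

Fix $0<r<1/2$. The initial domain is $\Omega=\{-b(X_1)<X_2<\zeta(X_1)\}$, with bottom $S_B$ and top $S_F$, where
\begin{equation}\label{domain}
\zeta\in H^{5/2+r}(\R),\qquad b\in L^\infty(\R),\qquad b'\in H^{3/2+r}(\R),\qquad \inf(\zeta+b)>0.
\end{equation}
The parameters are the Reynolds number $\rho>0$, the Weissenberg number $\We>0$, the surface tension $\alpha>0$, the gravity $g_0$, and $a\in[-1,1]$, $\varepsilon\in[0,1)$. Put $\mu=1-\varepsilon$. The velocity $v$, pressure $p$ and extra stress $\tau$ satisfy
\begin{equation}\label{euler}
\left\{\begin{aligned}
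&\rho(v_t+v\cdot\nabla v)-\mu\Delta v+\nabla p=\dv\tau,\qquad \dv v=0&&\text{in }\Omega(t),\\
&\tau_t+v\cdot\nabla\tau=\cG(\nabla v,\tau)&&\text{in }\Omega(t),\\
&\big(-p\,\Id+\mu(\nabla v+\nabla v^T)+\tau\big)n=(\alpha H-g_0x_2)n&&\text{on }S_F(t),
\end{aligned}\right.
\end{equation}
with $v=0$ on $S_B$ and $(v,\tau)=(u_0,\sigma_0)$ at $t=0$. The surface $S_F(t)$ moves with the fluid, and $Hn$ is its curvature vector. The Johnson--Segalman law is
\[
\cG(L,\tau)=\frac{a-1}2(L^T\tau+\tau L)+\frac{a+1}2(\tau L^T+L\tau)+\frac{\varepsilon(L+L^T)-\tau}{\We}.
\]

\subsection{Lagrangian equations}

Let $u,q,\sigma$ be the values of $v,p,\tau$ at the point $X+\eta(X,t)$, where $\eta=\int_0^tu$. A subscript $\eta$ denotes Eulerian derivatives written in the variable $X$. Set
\[
L=\nabla_\eta u=\nabla u\,(\Id+\nabla\eta)^{-1},\qquad \TT=-q\,\Id+\mu(L+L^T)+\sigma.
\]
Functions on $S_F$ are viewed as functions of $X_1$, with derivative $\partial_1$. The vector $z=(1,\zeta')+\partial_1\eta$ is tangent to $S_F(t)$, and we write $z^\perp=(-z_2,z_1)$. The Lagrangian system is
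\begin{equation}\label{lagr}
\left\{\begin{aligned}
&\rho u_t-\mu\Delta_\eta u+\nabla_\eta q=\dv_\eta\sigma,\qquad \dv_\eta u=0,\qquad \sigma_t=\cG(L,\sigma)&&\text{in }\Omega,\\
&\TT z^\perp=\alpha\,\partial_1\frac{(1,\zeta'+\Phi)}{\sqrt{1+(\zeta'+\Phi)^2}}-g_0(\zeta+\eta_2)z^\perp,\qquad \Phi_t=\frac{z^\perp\cdot\partial_1u}{z_1^2}&&\text{on }S_F,
\end{aligned}\right.
\end{equation}
with $u=0$ on $S_B$ and $(u,\Phi,\sigma)=(u_0,0,\sigma_0)$ at $t=0$. It is understood that $\Id+\nabla\eta$ is invertible and $z_1>0$. The last equation says that $\zeta'+\Phi=z_2/z_1$ is the slope of the surface. This is system (14) of \cite{LM}, whose unknown $\phi$ is $\Phi/(1+\zeta'^2)$.

We now label the particles by the points of the strip $\Sigma=\R\times(0,1)$, with top $\Gamma$ and bottom $\Gamma_B$. Let
\[
\cM=\{c\in L^\infty(\Sigma):\ \nabla c\in H^{1+r}(\Sigma)\}.
\]
This is an algebra of Lipschitz functions, and it contains $1/c$ if $c\in\cM$ and $\inf c>0$. By the Leibniz rule, its elements multiply $H^s(\Sigma)$ for $0\le s\le2+r$.

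Choose $\chi\in C_c^\infty(\R)$ of integral $1$, set $f^s(y_1)=\int\chi(x)f(y_1-sx)\,dx$, and define
\[
\Psi(y)=\big(y_1,\ y_2\,\zeta^{\delta(1-y_2)}(y_1)-(1-y_2)\,b^{\delta y_2}(y_1)\big).
\]
The two derivatives of $(y_1,s)\mapsto f^s(y_1)$ are obtained from $f'$ by Fourier multipliers $\varphi(s\xi)$, with $\varphi$ in the Schwartz class. They are bounded by $C\sup|f'|$. By Plancherel's theorem, they lie in $H^{2+r}(\Sigma)$ if $f'\in H^{3/2+r}$. Hence $F_0=\nabla\Psi$ has entries in $\cM$, and $J=\det F_0=\zeta+b+O(\delta)$. Fix $\delta$ so that $\inf J>0$. Then $\Psi:\Sigma\to\Omega$ is a bi-Lipschitz $C^2$ diffeomorphism, and composition with $\Psi$ identifies $H^s(\Omega)$ with $H^s(\Sigma)$ for $0\le s\le2+r$. We keep the same letters for the composed fields.

Put $F=F_0+\nabla\eta$ and $A_0=\cof F_0$. In two dimensions the cofactor matrix is linear, so
\begin{equation}\label{cof}
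A=\cof F=A_0+\cof\nabla\eta.
\end{equation}
The rows of $A$ and $A_0$ are divergence free, and $Ae_2=z^\perp$ on $\Gamma$. Since $\partial_t\det F=A:\nabla u$, the condition $\dv_\eta u=0$ is equivalent to $A:\nabla u=0$. Either one gives $\det F=J$ and $F^{-1}=A^T/J$. Therefore \eqref{lagr} is equivalent to
\begin{equation}\label{flat}
\left\{\begin{aligned}
&\rho Ju_t=\dv(\TT A),\qquad A:\nabla u=0,\qquad \sigma_t=\cG(L,\sigma)&&\text{in }\Sigma,\\
&\TT Ae_2=\beta(z)(\zeta''+\partial_1\Phi)-g_0(\zeta+\eta_2)z^\perp,\qquad \Phi_t=z_1^{-2}z^\perp\cdot\partial_1u&&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
with the same initial and bottom conditions, where
\[
L=\nabla u\,A^T/J,\qquad \beta(z)=\alpha z_1^2|z|^{-3}z^\perp .
\]

\subsection{The operator and the spaces}\label{spaces}

Let $\nu=(-\zeta',1)$ and $m=\alpha|\nu|^{-3}$. Both are sums of a constant and an element of $H^{3/2+r}(\R)$. When $\eta=0$, we have $z^\perp=\nu$ and $\beta(z)=m\nu$. Set
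\[
D(u)=\frac{\nabla u\,A_0^T+A_0\nabla u^T}{2J},\qquad S=S(u,q)=\big(-q\,\Id+2\mu D(u)\big)A_0 .
\]
The only operator that we shall invert is linear:
\[
P_1(u,q,\Phi)=\big(\rho Ju_t-\dv S,\ \ A_0:\nabla u,\ \ Se_2|_\Gamma-\partial_1(m\Phi\nu),\ \ \Phi_t-\nu\cdot\partial_1u|_\Gamma\big).
\]

We write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\Sigma)$ and $H^s(\Gamma)$, and $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairings on $\Sigma$ and $\Gamma$. Let $V$ be the space of $H^1$ vector fields that vanish on $\Gamma_B$. Let $\Hm$, with norm $\|\cdot\|_{-1}$, be the dual of $\{\pi\in H^1(\Sigma):\pi|_\Gamma=0\}$. Integration by parts gives
\begin{equation}\label{div}
\|\dv w\|_{-1}\le\|w\|_0\qquad(w\in V).
\end{equation}
With $I=(0,1)$, define $K^s=L^2(I;H^s)\cap H^{s/2}(I;L^2)$, on $\Sigma$ unless stated otherwise, and
\[
B=K^{1/2+r}(\Gamma),\qquad Q=\{G\in L^2(I;H^{1+r})\cap H^{r/2}(I;H^1):\ G|_\Gamma\in B\}.
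\]
The spaces of unknowns and of right-hand sides are
\begin{align*}
\XX=\{(u,q,\Phi):\ &u\in K^{2+r},\ u|_{\Gamma_B}=0,\ q\in Q,\ \Phi\in L^2(I;H^{3/2+r}),\ \Phi_t\in B,\ \Phi(0)=0\},\\
\YY=\{(f,d,g,k):\ &f\in K^r,\ d\in L^2(I;H^{1+r})\cap H^{1+r/2}(I;\Hm),\ d(0)=0,\ g,k\in B\}.
\end{align*}

We use the following standard facts; see \cite{LiM} and \cite[Chapter 4]{RS}.
\begin{enumerate}
\item[(a)] \emph{Products.} In dimension $n$, $H^s$ multiplies $H^{s'}$ if $s>n/2$ and $0\le s'\le s$. On $\R$, duality extends this to $|s'|\le s$. Likewise, a bounded bilinear map $Z_1\times Z_2\to Z_3$ of Hilbert spaces sends $H^s(I;Z_1)\times H^{s'}(I;Z_2)$ to $H^{s'}(I;Z_3)$ if $1/2<s<1$ and $0\le s'\le s$. (The cases $s'=0$ and $s'=s$ follow from $H^s\subset L^\infty$ and the Slobodetski\u{\i} formula for the norm; then interpolate.)
\item[(b)] \emph{Interpolation and traces.} If $u\in K^{2+r}$, then $u\in H^s(I;H^{2+r-2s})$ for $0\le s\le1+r/2$, $u\in C(\bar I;H^{1+r})$, $u_t\in K^r$ and $\nabla u\in Q$. If $\Phi\in L^2(I;H^{3/2+r})\cap H^1(I;H^{1/2+r})$, then $\Phi\in H^{1/2+r}(I;H^1)$, and so $\Phi,\partial_1\Phi\in B$.
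\item[(c)] \emph{Extension in time.} Even reflection preserves $H^s$ for $s<3/2$. Extension by zero preserves $H^s$ for $s<1/2$, and also for $1/2<s<3/2$ if the function vanishes at the endpoint.
\item[(d)] \emph{Korn's inequality.} $\|v\|_1^2\le C(JD(v),D(v))$ for $v\in V$. This is the inequality for bounded domains \cite[Theorem 6.3-4]{Ci}, summed over the cells $\Omega\cap\{j<X_1<j+1\}$. The constant is uniform because the shapes of the cells form a precompact family in $C^1$.
\end{enumerate}

\subsection{Main result and plan of the proof}

As in \cite{LM}, let $X_T^r$ be the space of $(u,q,\Phi,\sigma)$ on $\Omega\times(0,T)$ such that $u=0$ on $S_B$, $\Phi(0)=0$, and
\begin{gather*}
u\in K^{2+r},\qquad \nabla q\in K^r,\qquad q|_{S_F}\in H^{1/4+r/2}(0,T;L^2),\\
\partial_1\Phi\in L^2(0,T;H^{1/2+r}),\qquad \Phi_t\in K^{1/2+r}(S_F),\qquad \sigma\in H^{(1+r)/2}(0,T;H^{1+r}),
\end{gather*}
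where the spaces $K^s$ are taken over $(0,T)$. By Poincar\'e's inequality, composition with $\Psi$ identifies $X_1^r$ with $\XX\times H^{(1+r)/2}(I;H^{1+r})$.

\begin{theorem}[{Le Meur \cite[Theorem 2.1]{LM}}]\label{main}
Assume \eqref{domain} and let $M_0>0$. There is $T_0>0$, depending on $M_0$, $r$, $\Omega$ and the parameters, with the following property. Let $u_0,\sigma_0\in H^{1+r}(\Omega)$ have norms at most $M_0$, with $\sigma_0$ symmetric, $\dv u_0=0$ and $u_0=0$ on $S_B$. Then:
\begin{enumerate}
\item[(i)] System \eqref{lagr} has exactly one solution in $X^r_{T_0}$. Its stress $\sigma$ is symmetric and belongs to $H^1(0,T_0;H^{1+r})$.
\item[(ii)] The solution, in $X^r_{T_0}$, is a Lipschitz function of $(u_0,\sigma_0)\in H^{1+r}\times H^{1+r}$.
\item[(iii)] We have $\eta\in H^1(0,T_0;H^{2+r})\cap H^{2+r/2}(0,T_0;L^2)$. The map $X\mapsto X+\eta(X,t)$ is a diffeomorphism onto its image and transports the solution to a solution of \eqref{euler}.
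\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{LM} also imposes a condition on the initial tangential stress. We do not need it, since the time exponents $r/2$ and $1/4+r/2$ of the forcing terms are less than $1/2$.
\end{remark}

We first show that $P_1$ is invertible on the interval $I$. We then write \eqref{flat} as $P_1U=Y_0+E_T$, where $Y_0$ depends only on the data and $E_T$ has norm and Lipschitz constant $O(T^{1/8})$. Banach's fixed point theorem completes the proof.

\section{Inversion of the operator $P_1$}\label{s3}

\begin{theorem}\label{linear}
\begin{enumerate}
\item[(i)] Let $Y\in\YY$, and let $u_0\in H^{1+r}\cap V$ satisfy $A_0:\nabla u_0=0$. There is a unique $U=(u,q,\Phi)\in\XX$ with $P_1U=Y$ and $u(0)=u_0$. We denote it by $P_1^{-1}(Y;u_0)$. It satisfies $\|U\|_\XX\le C(\|Y\|_\YY+\|u_0\|_{1+r})$.
\item[(ii)] If $U\in\XX$, $u(0)=0$ and $P_1U=0$ on $(0,t_1)$, then $U=0$ on $(0,t_1)$.
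\end{enumerate}
\end{theorem}

The Laplace transform in time leads to the system
\begin{equation}\label{res}
\begin{aligned}
\kappa Ju-\dv S&=f,&A_0:\nabla u&=d&&\text{in }\Sigma,\\
Se_2-\partial_1(m\Phi\nu)&=g,&\lambda\Phi-\nu\cdot\partial_1u&=k&&\text{on }\Gamma,
\end{aligned}
\end{equation}
for a complex field $u\in V$, with $\kappa=\rho\lambda$. We treat $\kappa$ and $\lambda$ as independent parameters with $\Re\kappa\ge0$ and $\Re\lambda\ge1$, because regularity will be proved only for $\kappa=0$. Constants never depend on $\kappa$ or $\lambda$.

\subsection{Lifting the divergence}

\begin{lemma}\label{lift}
There is a linear operator $\cR:L^2\to V$ such that $A_0:\nabla\cR d=d$ and
\[
\|\cR d\|_{1+s}\le C\|d\|_s\quad(0\le s\le1+r),\qquad \|\cR d\|_0\le C\|d\|_{-1}.
\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $y_1$ and set
\[
\hat w(\xi,y_2)=\int_0^{y_2}e^{-|\xi|(y_2-x)}\,\hat d(\xi,x)\,dx .
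\]
Then $\partial_2w+|\partial_1|w=d$, and $w=0$ on $\Gamma_B$. The kernel has integral at most $2/(1+|\xi|)$. Young's inequality and the equation give $\|w\|_{1+s}\le C\|d\|_s$ for $s=0,1,2$, hence for $0\le s\le2$.

The adjoint of $d\mapsto w$ is the same operator with top and bottom exchanged. It maps $L^2$ boundedly to $H^1$ functions that vanish on $\Gamma$. Thus $\|w\|_0\le C\|d\|_{-1}$.

The Hilbert transform $\mathcal H$ in $y_1$ satisfies $\partial_1\mathcal H=|\partial_1|$, so $\dv(\mathcal Hw,w)=d$. Since $A_0:\nabla v=\dv(A_0^Tv)$ and $A_0^TF_0=J\,\Id$, we may take $\cR d=J^{-1}F_0(\mathcal Hw,w)$.
\end{proof}

\subsection{Weak solutions}

Let $\mathcal E=V\times L^2(\Sigma)\times H^{1/2}(\Gamma)$. We call $U=(u,q,\Phi)\in\mathcal E$ a weak solution of \eqref{res} if the equations with right-hand sides $d$ and $k$ hold and, for all $v\in V$,
\begin{equation}\label{weak}
\kappa(Ju,v)+2\mu(JD(u),D(v))-(q,A_0:\nabla v)+\langle m\Phi,\nu\cdot\partial_1v\rangle=\ell(v).
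\end{equation}
Here $\ell(v)=(f,v)+\langle g,v\rangle$. More generally, we allow any $\ell$ in the antidual $V^*$.

\begin{lemma}\label{weaklem}
For $(\ell,d,k)\in V^*\times L^2\times H^{-1/2}$ there is a unique weak solution, and
\[
\|U\|_{\mathcal E}\le C(1+|\kappa|)^2\big(\|\ell\|_{V^*}+\|d\|_0+|k|_{-1/2}\big).
\]
\end{lemma}

\begin{proof}
The equations define a bounded operator $\mathcal L:\mathcal E\to\mathcal E^*$ by $\mathcal LU=(\ell,d,mk)$. In the real part of $\ell(u)+(d,q)+\langle mk,\Phi\rangle$, the coupling terms cancel. Korn's inequality and $\Re\lambda\ge1$ give
\begin{equation}\label{coer}
\|u\|_1^2+|\Phi|_0^2\le C\|\mathcal LU\|\,\|U\|_{\mathcal E}.
\end{equation}

Put $K=\|\ell\|_{V^*}+(1+|\kappa|)\|u\|_1+|\Phi|_0$. Let $\psi\in H^2(\Sigma)$ vanish near $\Gamma_B$, and take $v=J^{-1}F_0(-\partial_2\psi,\partial_1\psi)$ in \eqref{weak}. Then $A_0:\nabla v=0$. On $\Gamma$ we have $\nu\cdot v=\partial_1\psi$, so $\nu\cdot\partial_1v=\partial_1^2\psi-\nu'\cdot v$. Hence
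\[
|\langle m\Phi,\partial_1^2\psi\rangle|\le CK\|\psi\|_2 .
\]
Every element of $H^{3/2}(\Gamma)$ is the trace of such a $\psi$ of comparable norm. So $|\partial_1^2(m\Phi)|_{-3/2}\le CK$, and therefore $|\Phi|_{1/2}\le CK$. The choice $v=\cR q$ now gives $\|q\|_0\le CK$. Thus $\|U\|_{\mathcal E}\le CK$, and \eqref{coer} yields
\[
\|U\|_{\mathcal E}\le C(1+|\kappa|)^2\|\mathcal LU\| .
\]

Up to the change of sign $(q,\Phi)\mapsto(-q,-\Phi)$, the adjoint of $\mathcal L$ is the same operator with parameters $\bar\kappa,\bar\lambda$. It is therefore injective, and $\mathcal L$ is onto.
\end{proof}

\subsection{Regularity without inertia}

Set
\[
\mathcal E_s=H^{2+s}\times H^{1+s}\times H^{3/2+s}(\Gamma),\qquad
\mathcal Y_s=H^s\times H^{1+s}\times H^{1/2+s}(\Gamma)\times H^{1/2+s}(\Gamma).
\]

\begin{lemma}\label{reg}
Let $\kappa=0$, $s\in\{0,r\}$ and $Y=(f,d,g,k)\in\mathcal Y_s$. Then the weak solution belongs to $\mathcal E_s$, and $\|U\|_{\mathcal E_s}\le C\|Y\|_{\mathcal Y_s}$.
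\end{lemma}

\begin{proof}
\emph{Step 1: vertical derivatives.} Suppose that $(u,q)$ and $(\partial_1u,\partial_1q)$ both lie in $H^{1+s}\times H^s$. We claim that $(u,q)\in H^{2+s}\times H^{1+s}$, with the corresponding bound.

Indeed $S$ and $\partial_1S$ lie in $H^s$, and $\partial_2(Se_2)=-f-\partial_1(Se_1)$. So $Se_2\in H^{1+s}$. Put $w=\partial_2u$ and $n=A_0e_2$, so that $|n|\ge1$. Up to terms in $\partial_1u\in H^{1+s}$, the quantities $d$ and $Se_2$ are
\[
w\cdot n\qquad\text{and}\qquad -qn+\frac\mu J\big(|n|^2w+(w\cdot n)n\big).
\]
The first gives $w\cdot n$. The components of the second along $n^\perp$ and $n$ then give $w\cdot n^\perp$ and $q$. All coefficients lie in $\cM$, so $w,q\in H^{1+s}$.

\emph{Step 2: the case $s=0$.} For $0<h<1$, let $w_h(y)=w(y_1+h,y_2)$ and $\delta_hw=w_h-w$. Then $\delta_h(cw)=c\,\delta_hw+(\delta_hc)w_h$. Hence $\delta_hU$ solves the same problem, with data $\delta_hY$ minus commutators. The commutators are the left-hand sides of the equations, with $U$ replaced by $U_h$ and each coefficient $c$ by $\delta_hc$. They do not contain $\lambda$, because $\lambda\Phi$ has a constant coefficient.

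The coefficients in $\Sigma$ belong to $\cM$, so $\sup|\delta_hc|\le Ch$. The coefficients $\nu$ and $m\nu$ on $\Gamma$ satisfy $|\delta_hc|_{1/2+r}\le Ch$, and $H^{1/2+r}$ multiplies $H^{\pm1/2}$. So the commutators are bounded in $V^*\times L^2\times H^{-1/2}$ by $Ch\|U\|_{\mathcal E}$. In the same space, $\delta_hY$ is bounded by $Ch\|Y\|_{\mathcal Y_0}$. Lemma \ref{weaklem} gives $\|\delta_hU\|_{\mathcal E}\le Ch\|Y\|_{\mathcal Y_0}$. Thus $\partial_1U\in\mathcal E$, and Step 1 shows that $U\in\mathcal E_0$. In particular, \eqref{res} holds in the strong sense.

\emph{Step 3: the case $s=r$.} Apply the estimate just proved to $\delta_hU$. Since $H^2(\Sigma)$ multiplies $H^1(\Sigma)$ and $H^{3/2}(\Gamma)$ multiplies $H^{1/2}(\Gamma)$ and itself,
\begin{equation}\label{frac}
\|\delta_hU\|_{\mathcal E_0}\le C\|\delta_hY\|_{\mathcal Y_0}+C\epsilon(h)\|U\|_{\mathcal E_0}.
\end{equation}
Here $\epsilon(h)$ is the sum of $\|\delta_hc\|_2$ over the coefficients in $\Sigma$ and of $|\delta_hc|_{3/2}$ over those on $\Gamma$.

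Let $\Lambda=(1-\partial_1^2)^{1/2}$. In any Sobolev space $Z$ on $\Sigma$ or $\Gamma$ occurring here, Plancherel's theorem in $y_1$ gives
\[
\|w\|_Z^2+\int_0^1\|\delta_hw\|_Z^2\,\frac{dh}{h^{1+2r}}\simeq\|\Lambda^rw\|_Z^2 .
\]
After extension in $y_2$, a comparison of symbols also gives $\|\Lambda^rw\|_j\le C\|w\|_{j+r}$ and $\|\partial_1w\|_{j+r}\le C\|\Lambda^rw\|_{j+1}$ for $j=0,1$. The coefficients have gradients in $H^{1+r}(\Sigma)$ or $H^{1/2+r}(\Gamma)$, so $\int_0^1\epsilon(h)^2h^{-1-2r}dh$ is finite. Squaring and integrating \eqref{frac}, we obtain $\|\Lambda^rU\|_{\mathcal E_0}\le C\|Y\|_{\mathcal Y_r}$. This bounds $\Phi$ in $H^{3/2+r}$ and $(\partial_1u,\partial_1q)$ in $H^{1+r}\times H^r$. Step 1 concludes.
\end{proof}

\subsection{Restoring inertia}

\begin{lemma}\label{inertia}
There is $\gamma\ge1$ with the following property. Let $\Re\lambda=\gamma$, $\kappa=\rho\lambda$, $\omega=|\lambda|^{1/2}$ and $(f,0,g,k)\in\mathcal Y_r$. Then the weak solution satisfies $N\le CM$, where
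\begin{align*}
N&=\|U\|_{\mathcal E_r}+\omega^{2+r}\|u\|_0+\omega^2|\Phi|_{1/2+r},\\
M&=\|f\|_r+\omega^r\|f\|_0+|g|_{1/2+r}+\omega^{1/2+r}|g|_0+|k|_{1/2+r}.
\end{align*}
\end{lemma}

\begin{proof}
Move $\rho\lambda Ju\in H^r$ to the right-hand side and apply Lemma \ref{reg}. The last equation of \eqref{res} bounds $\omega^2|\Phi|_{1/2+r}$. So $N$ is finite and $N\le C(M+\omega^2\|u\|_r+\omega^{2+r}\|u\|_0)$. By interpolation,
\[
\omega^2\|u\|_r\le C\big(\omega^{2+r}\|u\|_0\big)^{\frac2{2+r}}N^{\frac r{2+r}},\qquad \omega^{1+2r}|\Phi|_1\le N.
\]
The first inequality gives $N\le C(M+\omega^{2+r}\|u\|_0)$.

Now treat surface tension as a given force. With $\tilde g=g+\partial_1(m\Phi\nu)$, the choice $v=u$ in \eqref{weak} gives
\[
\rho\lambda(Ju,u)+2\mu(JD(u),D(u))=(f,u)+\langle\tilde g,u\rangle .
\]
Put $e=\omega\|u\|_0+\|u\|_1$. As $\Re\lambda>0$, the modulus of the left-hand side is at least $e^2/C$. Moreover $|u|_0^2\le2\|u\|_0\|u\|_1\le e^2/\omega$. So $e\le C(\omega^{-1}\|f\|_0+\omega^{-1/2}|\tilde g|_0)$, and
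\[
\omega^{2+r}\|u\|_0\le\omega^{1+r}e\le C\big(M+\omega^{1/2+r}|\Phi|_1\big)\le C\big(M+\omega^{-1/2-r}N\big).
\]
Since $\omega^2\ge\gamma$, the last term is absorbed when $\gamma$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}

On an interval where $P_1U=0$, multiplication by $u$ gives
\begin{equation}\label{energy}
\frac12\frac d{dt}\big[\rho(Ju,u)+\langle m\Phi,\Phi\rangle\big]=-2\mu(JD(u),D(u))\le0.
\end{equation}
Under the hypotheses of (ii), $u$ and $\Phi$ therefore vanish on $(0,t_1)$. Then $\nabla q=0$, and so $q=0$. This proves (ii) and uniqueness.

For existence, extend $u_0$ to the half-plane $y_2>0$, and then to an odd function of $y_2$ in $H^{1+r}(\R^2)$. The heat flow of this extension is a field $u_*\in K^{2+r}$ with $u_*(0)=u_0$ and $u_*=0$ on $\Gamma_B$. By \eqref{div} and Lemma \ref{lift}, the field $u_*+\cR(d-A_0:\nabla u_*)$ has these same properties and satisfies the divergence equation. After subtracting it, we may assume by (b) that $u_0=0$ and $d=0$.

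Extend $f,g,k$ by zero to $t\in\R$, as (c) allows. Take their Laplace transforms on the line $\Re\lambda=\gamma$ and solve \eqref{res} with $\kappa=\rho\lambda$. The solution operator is continuous in $\lambda$. Lemma \ref{inertia} and Plancherel's theorem give a solution on $\R$, which we may take real, with
\begin{gather*}
e^{-\gamma t}u\in L^2(\R;H^{2+r})\cap H^{1+r/2}(\R;L^2),\qquad e^{-\gamma t}q\in L^2(\R;H^{1+r}),\\
e^{-\gamma t}\Phi\in L^2(\R;H^{3/2+r})\cap H^1(\R;H^{1/2+r}),
\end{gather*}
and with norms at most $C\|Y\|_\YY$. On $(-\infty,0)$, the energy in \eqref{energy} is nonincreasing and integrable, hence zero. So $u(0)=0$ and $\Phi(0)=0$.

Finally, (b) and the first, third and fourth equations bound respectively $\nabla q$ in $K^r$, $q|_\Gamma$ in $B$ and $\Phi_t$ in $B$. Thus $U\in\XX$, with the stated estimate. \qed

\section{Estimates of the error terms}\label{s4}

Let $\theta=1/2+r/4$, and set
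\[
\cA=H^\theta(I;H^{1+r}(\Sigma)),\qquad \cA_\Gamma=H^\theta(I;H^{1/2+r}(\Gamma)),\qquad \cZ=\XX\times\cA .
\]
By (a), $\cA$ is a Banach algebra that is contained in $Q$ and multiplies $Q$ and $K^r$. Likewise $\cA_\Gamma$ is a Banach algebra that is contained in $B$ and multiplies $B$.

For $0<T<1$, define the \emph{stopped primitive}
\[
I_Tw(t)=\int_0^{\min(t,T)}w(s)\,ds\qquad(t\in I).
\]
Let $W=(U,\sigma)=(u,q,\Phi,\sigma)\in\cZ$. From now on $\eta=I_Tu$, and $A$, $z$ and $L=\nabla u\,A^T/J$ are computed from this $\eta$. Put
\[
\varsigma=I_T\cG(L,\sigma),\qquad G=\big(-q\,\Id+\mu(L+L^T)+\sigma_0+\varsigma\big)A-S(u,q)-\sigma_0A_0 .
\]
Define $Y_0=\big(\dv(\sigma_0A_0),\,0,\,(m\zeta''-g_0\zeta)\nu-\sigma_0\nu,\,0\big)\in\YY$ and $E_T(W)=(E^1,E^2,E^3,E^4)$, where
\begin{align*}
E^1&=\dv G,\\
E^2&=-\cof\nabla\eta:\nabla u,\\
E^3&=(\beta(z)-m\nu)(\zeta''+\partial_1\Phi)-g_0(\eta_2z^\perp+\zeta\,\partial_1\eta^\perp)-Ge_2-(m\nu)'\,I_T\Phi_t,\\
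E^4&=(z_1^{-2}z^\perp-\nu)\cdot\partial_1u .
\end{align*}
For $t<T$, stopping has no effect and $I_T\Phi_t=\Phi$. So on any interval $(0,t_1)\subset(0,T)$, system \eqref{flat} with its initial conditions is exactly
\begin{equation}\label{fix}
P_1U=Y_0+E_T(W),\qquad u(0)=u_0,\qquad \sigma=\sigma_0+\varsigma(W).
\end{equation}
Note also that $E_T(W)$ and $\varsigma(W)$ on $(0,t_1)$ depend only on the restriction of $W$ to $(0,t_1)$.

\begin{theorem}\label{error}
Let $R>0$. There is $C$ such that, for all sufficiently small $T$, the map $(W,\sigma_0)\mapsto(E_T,\varsigma)\in\YY\times\cA$ is well defined on $\{\|W\|_\cZ\le R,\ \|\sigma_0\|_{1+r}\le R\}$, and its supremum and Lipschitz constant are at most $CT^{1/8}$.
\end{theorem}

\begin{proof}
Call a function of $(W,\sigma_0)$ \emph{controlled} if its supremum and Lipschitz constant on this set are at most $C$. Call it \emph{small} if they are at most $CT^{1/8}$. Under a bounded bilinear map, the product of two controlled functions is controlled, and it is small if one factor is small.

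For any Hilbert space $Z$,
\begin{equation}\label{stop}
\|I_Tw\|_{H^\theta(I;Z)}\le CT^{1/8}\|w\|_{L^2(I;Z)},\qquad \|\mathbf 1_{(0,T)}\|_{H^{r/2}(I)}\le CT^{1/8}.
\end{equation}
Indeed, $I_T$ has norm at most $T^{1/2}$ from $L^2$ to $L^2$, and at most $2$ from $L^2$ to $H^1$. Interpolation gives the exponent $(1-\theta)/2>1/8$. The second inequality holds by scaling, with exponent $(1-r)/2$.

\emph{The coefficients.} By \eqref{stop}, $\nabla\eta$ is small in $\cA$, and $\eta|_\Gamma$, $\partial_1\eta|_\Gamma$, $I_T\Phi_t$ are small in $\cA_\Gamma$. Hence $L$ and $\cG(L,\sigma)$ are controlled in $L^2(I;H^{1+r})$, and $\varsigma$ is small in $\cA$. With $p=\partial_1\eta|_\Gamma$, we have
\[
z_1^{-2}=(1+p_1)^{-2},\qquad |z|^{-3}=|\nu|^{-3}\big(1+|\nu|^{-2}(2p_1+2\zeta'p_2+|p|^2)\big)^{-3/2}.
\]
For small $T$ the binomial series converge in $\cA_\Gamma$. So $z_1>0$, and both $\beta(z)-m\nu$ and $z_1^{-2}z^\perp-\nu$ are small in $\cA_\Gamma$.

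\emph{The terms $E^1,E^3,E^4$.} Expand $G$ by means of \eqref{cof}. Each term contains at least one of the small factors $\cof\nabla\eta$ and $\varsigma$, and at most one of the factors $q,\nabla u\in Q$. Its other factors are $\sigma_0$ or elements of $\cM$. So $G$ is small in $Q$. Consequently $E^1$ is small in $K^r$ and $Ge_2$ is small in $B$. Every other term of $E^3$ and $E^4$ is the product of a small element of $\cA_\Gamma$ and a controlled element of $B$, up to coefficients that multiply $B$.

\emph{The term $E^2$.} It is small in $L^2(I;H^{1+r})$. Moreover $E^2=-\dv w$, where $w=(\cof\nabla\eta)^Tu$ vanishes on $\Gamma_B$ and at $t=0$. By \eqref{div}, it remains to show that
\[
w_t=\mathbf 1_{(0,T)}(\cof\nabla u)^Tu+(\cof\nabla\eta)^Tu_t
\]
is small in $H^{r/2}(I;L^2)$. The second term is small because $\cA$ multiplies $K^r$. By (b), $u$ is controlled in $H^\theta(I;H^{1+r/2})$, and $H^{1+r/2}\subset L^\infty$. So $(\cof\nabla u)^Tu$ is controlled in $H^\theta(I;L^2)$. The first term is then small by (a) and the second inequality in \eqref{stop}.
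\end{proof}

\section{Fixed point}\label{s5}

We now prove Theorem \ref{main}.

\emph{Existence.} Define
\[
\mathcal F(W)=\big(P_1^{-1}(Y_0+E_T(W);u_0),\ \sigma_0+\varsigma(W)\big).
\]
By Theorem \ref{linear}, we can choose $R$ so that $\|\sigma_0\|_{1+r}\le R$ and $\|(P_1^{-1}(Y_0;u_0),\sigma_0)\|_\cZ\le R-2$ for all the data considered. By Theorem \ref{error}, we can then choose $T=T_0$ so that $\mathcal F$ maps the closed ball $\mathcal B$ of radius $R$ in $\cZ$ into the ball of radius $R-1$, with Lipschitz constant $1/2$.

The fixed point $W$ satisfies \eqref{fix}, so it solves \eqref{flat} on $(0,T_0)$. Since $\sigma=\sigma_0+I_T\cG(L,\sigma)$, the stress lies in $H^1(I;H^{1+r})$, and the solution belongs to $X^r_{T_0}$. The stress is symmetric because $\mathcal F$ preserves symmetry.

\emph{Dependence on the data.} The map $\mathcal F$ is Lipschitz in $(u_0,\sigma_0)$, uniformly on $\mathcal B$. Hence so is its fixed point, in $\cZ$. As $\cG(L,\sigma)$ is controlled in $L^2(I;H^{1+r})$, the stress is also Lipschitz with values in $H^1(I;H^{1+r})$. This proves (ii).

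\emph{Uniqueness.} Let $W'\in X^r_{T_0}$ be another solution, of any size. Using (c), extend it to an element of $\cZ$. Let $t_1\in[0,T_0]$ be the largest time such that $W'=W$ on $(0,t_1)$, and suppose that $t_1<T_0$.

Extend $Z=W'-W$ by zero to $t<0$. By (c), this preserves its regularity, because its components $u,\Phi,\sigma$ vanish at $t=0$. The element $W'-Z(\cdot-h)$ of $\cZ$ equals $W'$ on $(0,t_1+h)$. By continuity of translations, it tends to $W$ as $h\downarrow0$. Since $\|W\|_\cZ\le R-1$, there is $h\in(0,T_0-t_1)$ for which the closed set
\[
\mathcal K=\{W''\in\mathcal B:\ W''=W'\text{ on }(0,t_1+h)\}
\]
is not empty. Now $W'$ satisfies \eqref{fix} on $(0,t_1+h)$, so Theorem \ref{linear}(ii) shows that $\mathcal F$ maps $\mathcal K$ into itself. Hence $\mathcal K$ contains the fixed point $W$. This contradicts the definition of $t_1$ and completes the proof of (i).

\emph{The Eulerian solution.} The regularity of $\eta$ follows from $\eta_t=u\in K^{2+r}$. The strip $\Sigma$ is convex, $\Psi$ is bi-Lipschitz, and $\sup|\nabla\eta|\le CT_0^{1/8}$. So if $T_0$ was chosen small enough, $\Psi+\eta(\cdot,t)$ is a bi-Lipschitz $C^1$ diffeomorphism onto a domain $\Omega(t)$. It agrees with $\Psi$ on the bottom, and the free surface remains a graph since $z_1\ge1/2$. As $u$ is bounded, the change of variables is also bi-Lipschitz in space-time. The chain rule therefore applies to $u$, $\nabla_\eta u$, $q$ and $\sigma$, and turns \eqref{lagr} into \eqref{euler}. This proves (iii). \qed

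\appendix
\section{Other constitutive laws}

We used only three properties of $\cG$. It acts pointwise, it preserves the symmetry of $\sigma$, and it is Lipschitz on bounded sets from $L^2(I;H^{1+r})\times\cA$ to $L^2(I;H^{1+r})$. Since $\cA$ is a Banach algebra, the last property holds whenever
\[
\cG(L,\sigma)=\cG_0(\sigma)+\cG_1(\sigma)[L],
\]
where $\cG_1(\sigma)$ is a linear map, $\cG_0$ and $\cG_1$ are entire functions of $\sigma$, and $\cG_0(0)=0$. The Giesekus law adds a multiple of $\sigma^2$ to $\cG$. The Phan-Thien--Tanner laws multiply the relaxation term $\sigma/\We$ by $1+c\operatorname{tr}\sigma$ or by $e^{c\operatorname{tr}\sigma}$. These are the laws discussed in the appendix of \cite{LM}, and the proof above applies to them without change.

\end{document}
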